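# Hilbert's projective metric and the contraction of quantum relative entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeb, Kastoryano and Wolf showed that a quantum channel of projective diameter $\Delta$ contracts the trace distance by $\tanh(\Delta/4)$. We prove that it contracts the relative entropy by $\tanh^2(\Delta/4)$, and even by the product of $\tanh(\Delta/4)$ and its trace-norm contraction coefficient. This bound implies theirs, is optimal for all values of both factors, and holds for every positive trace-preserving map. It follows from a smoothed Birkhoff-Hopf theorem for general cones. The factor $\tanh^2(\Delta/4)$ is also valid and optimal for all monotone metrics, for measured and maximal operator convex $f$-divergences, and for the squared purified distance. As applications we determine the optimal entropy contraction under quantum local differential privacy and the contraction coefficient of the depolarizing channel in every dimension. We also prove the conjecture of Reeb, Kastoryano and Wolf on the Chernoff bound.

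## I. Introduction

A noisy channel $T$ brings states closer together. One measure of its noise is the diameter $\Delta(T)$ of its image in Hilbert's projective metric. By the theorem of Birkhoff and Hopf [2, 3], this metric contracts by the factor
$$\theta:=\tanh\frac{\Delta(T)}4 .$$
Reeb, Kastoryano and Wolf [1, Cor. 9] proved that the contraction coefficient $\eta$ of the trace norm, or of any base norm, satisfies
$$\eta\le\theta. \tag{1}$$

As a bound on $\eta$ in terms of $\Delta(T)$, this is optimal. Many applications, however, need the contraction coefficient $\eta_D$ of the relative entropy $D(\rho\|\sigma)=\operatorname{tr}[\rho(\ln\rho-\ln\sigma)]$. Using Frenkel's integral formula [4], Hirche and Tomamichel [5] proved $\eta_D\le\eta$, which with (1) gives $\eta_D\le\theta$. In the other direction, $\eta_D\ge\eta^2$ [9].

For stochastic matrices a spectral argument gives $\eta_D\le\theta^2$. There, $\eta_D$ equals the $\chi^2$-coefficient [6], which is governed by the second eigenvalue of $T$ composed with its Bayesian reversal, and each of these two maps contributes a factor $\theta$. This argument does not carry over to quantum relative entropy, because the corresponding reversal need not be positive [7–9]. We obtain the quantum statement, and a stronger one, by another route. The main results are as follows.

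- **Contraction of relative entropy.** Every positive trace-preserving map satisfies
$$D\big(T\rho\,\|\,T\sigma\big)\;\le\;\eta\,\theta\,D(\rho\|\sigma)\;\le\;\tanh^2\!\Big(\frac{\Delta(T)}4\Big)\,D(\rho\|\sigma). \tag{2}$$
Thus (1) is refined to $\eta^2\le\eta_D\le\eta\theta$ (Theorem 4). Neither bound can be improved as a function of $\eta$ and $\theta$.

- **Privacy and depolarizing noise.** An $\varepsilon$-locally differentially private quantum channel has $\eta_D\le\tanh^2(\varepsilon/2)$ (Corollary 5). This is the optimal classical constant of Asoodeh and Zhang [10]. For quantum channels, the factor $\tanh(\varepsilon/2)$ and bounds in terms of the input trace distance were known [11, 12]; see also [13]. For the depolarizing channel, the first inequality in (2) is tight in every dimension (Appendix A). Earlier estimates for this channel are in [14, 15].

- **Other distinguishability measures.** The factor $\theta^2$ also holds for the measured and the Belavkin-Staszewski relative entropy (Theorem 6), for every monotone metric (Corollary 7), and for one minus the squared fidelity (Proposition 8).

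- **Chernoff bound.** Two states at Hilbert distance $h$ have Chernoff exponent at most $\ln\cosh(h/4)$, as conjectured in [1] (Proposition 9).

Section II fixes notation. Section III proves the smoothed Birkhoff-Hopf theorem, and Section IV integrates it to obtain (2). Sections V and VI treat the other measures, and Section VII concludes. The appendices contain the depolarizing example and the optimality statements.

> As in [1], we work with general cones where possible. Indented paragraphs translate the statements into quantum information theory.

## II. Basic concepts

Let $\mathcal C$ be a *proper cone*, that is, a closed, convex, pointed cone spanning a finite-dimensional real vector space $\mathcal V$. We write $a\le b$ for $b-a\in\mathcal C$. A functional $e$ in the interior of the dual cone $\mathcal C^*$ defines the *base* $\mathcal B=\{c\in\mathcal C\mid\langle e,c\rangle=1\}$. It also defines the *negativity* and the *base norm*,
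$$\mathcal N(v):=\min\{\langle e,c_-\rangle\mid v=c_+-c_-,\ c_\pm\in\mathcal C\},\qquad \|v\|:=\langle e,v\rangle+2\mathcal N(v).$$
Adding an element of $\mathcal C$ to $v$ cannot increase $\mathcal N(v)$. We call $x$ *traceless* if $\langle e,x\rangle=0$. For such $x$,
$$\mathcal N(\pm x)=\tfrac12\|x\|=\max\{\langle E,x\rangle\mid E,\ e-E\in\mathcal C^*\}, \tag{3}$$
by the duality in [1, Thm. 14].

For $b\in\mathcal C\setminus0$ put $\sup(a/b):=\inf\{t\mid a\le tb\}$ and $\inf(a/b):=\sup\{t\mid tb\le a\}$. Their difference is the *oscillation* $\operatorname{osc}(a/b)$. *Hilbert's projective metric* on $\mathcal C\setminus0$ is
$$\mathfrak h(a,b):=\ln\frac{\sup(a/b)}{\inf(a/b)} .$$
It depends only on the intersection of $\mathcal C$ with the span of $a$ and $b$. By duality, for finite $\Delta$,
$$\mathfrak h(a,b)\le\Delta\quad\Longleftrightarrow\quad\langle E,a\rangle\langle F,b\rangle\le \exp(\Delta)\,\langle E,b\rangle\langle F,a\rangle\quad\text{for all }E,F\in\mathcal C^*. \tag{4}$$

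Throughout, $T:\mathcal V\to\mathcal V'$ is linear and *base-preserving*: $T(\mathcal B)\subseteq\mathcal B'$, where $\mathcal B'$ is the base of a proper cone $\mathcal C'$ defined by $e'$. Set
$$\Delta(T):=\sup_{a,b\in\mathcal C\setminus0}\mathfrak h(Ta,Tb),\qquad\theta:=\tanh\frac{\Delta(T)}4,\qquad\eta:=\max_{x\ne0\text{ traceless}}\frac{\|Tx\|}{\|x\|}.$$
We allow $\Delta(T)=\infty$, in which case $\theta=1$. All contraction bounds below are trivial if $T$ is constant on $\mathcal B$. We exclude this case in the proofs, so that $\eta,\theta>0$.

> **Quantum setting.** For the cone of positive semidefinite matrices with $e=\operatorname{tr}$, the base consists of the density matrices and $\|\cdot\|$ is the trace norm. The base-preserving maps are the positive trace-preserving maps. We never need complete positivity.

The simplest example is a stochastic matrix acting on one classical bit,
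$$W=\begin{pmatrix}M&m\\1-M&1-m\end{pmatrix},\qquad0\le m\le M\le1. \tag{5}$$
Its diameter is the Hilbert distance between its columns. For $M>m$ this gives
$$\Delta(W)=\ln\frac{M(1-m)}{m(1-M)},\qquad\tanh\frac{\Delta(W)}4=\frac{M-m}{\kappa^2}, \tag{6}$$
where $\kappa:=\sqrt{M(1-m)}+\sqrt{m(1-M)}$. By the Cauchy-Schwarz inequality, $\kappa\le1$.

The following lemma is the standard two-dimensional step in the Birkhoff-Hopf theorem.

**Lemma 1 (Two elements of a cone).** *Let $c_1,c_2$ be non-zero elements of a proper cone. Then there are elements $d_1,d_2$ of the cone and a matrix $W$ as in (5) such that*
$$c_1=Md_1+md_2,\qquad c_2=(1-M)d_1+(1-m)d_2,\qquad\Delta(W)=\mathfrak h(c_1,c_2).$$
*In particular, $M-m\le\tanh[\mathfrak h(c_1,c_2)/4]$.*

*Proof.* Let $c:=c_1+c_2$, $M:=\sup(c_1/c)$ and $m:=\inf(c_1/c)$. If $M=m$, then $c_1$ and $c_2$ are proportional and we take $d_1=d_2=c/2$. Otherwise take
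$$d_1:=\frac{c_1-mc}{M-m},\qquad d_2:=\frac{Mc-c_1}{M-m}.$$
We have $\sup(c_1/c_2)=M/(1-M)$ and $\inf(c_1/c_2)=m/(1-m)$, so the remaining claims follow from (6). ∎

## III. A smoothed Birkhoff-Hopf theorem

The oscillation of a traceless $x$ relative to $\sigma\in\mathcal B$ is the least $\alpha+\beta$ with $-\alpha\sigma\le x\le\beta\sigma$. We now allow each of these inequalities to fail by an amount $\lambda$, measured by the negativity. This type of smoothing also underlies the information spectrum relative entropies of Datta and Leditzky [16].

**Definition 2 (Smoothed oscillation).** For traceless $x$, $\sigma\in\mathcal B$ and $\lambda\ge0$, let
$$\operatorname{osc}_\lambda(x/\sigma):=\inf\big\{\alpha+\beta\;\big|\;\alpha,\beta\ge0,\ \ \mathcal N(\alpha\sigma+x)\le\lambda,\ \ \mathcal N(\beta\sigma-x)\le\lambda\big\},$$
with $\inf\emptyset=\infty$.

This quantity interpolates between oscillation and base norm. It equals $\operatorname{osc}(x/\sigma)$ at $\lambda=0$, and it vanishes exactly for $\lambda\ge\|x\|/2$. The key observation is that $T$ contracts the oscillation and the smoothing parameter at the same time.

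**Theorem 3 (Smoothed Birkhoff-Hopf theorem).** *Let $T$ be base-preserving. For all traceless $x$, all $\sigma\in\mathcal B$ and all $\lambda\ge0$,*
$$\operatorname{osc}_{\eta\lambda}(Tx/T\sigma)\;\le\;\theta\,\operatorname{osc}_\lambda(x/\sigma). \tag{7}$$

*Proof.* Let $\alpha,\beta$ be admissible in Definition 2. If one of them is zero, then $\|x\|\le2\lambda$ by (3). Hence $\|Tx\|\le2\eta\lambda$, and the left side of (7) vanishes. So assume $\alpha,\beta>0$.

Write $\alpha\sigma+x=c_+-c_-$ with $c_\pm\in\mathcal C$ and $\nu:=\langle e,c_-\rangle\le\lambda$. Then $\langle e,c_+\rangle=\alpha+\nu$. Put
$$a:=\frac{\alpha}{\alpha+\nu}\,c_+,\qquad y:=\frac{\nu}{\alpha+\nu}\,c_+-c_- .$$
Treating $\beta\sigma-x$ in the same way, we obtain
$$\alpha\sigma+x=a+y,\qquad\beta\sigma-x=b+z. \tag{8}$$
Here $a,b\in\mathcal C$ satisfy $\langle e,a\rangle=\alpha$ and $\langle e,b\rangle=\beta$, while $y$ and $z$ are traceless with norm at most $2\lambda$.

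Apply Lemma 1 to $Ta$ and $Tb$. It gives $0\le m\le M\le1$ with $M-m\le\theta$ such that
$$a':=(1-m)\,Ta-m\,Tb\qquad\text{and}\qquad b':=M\,Tb-(1-M)\,Ta$$
lie in $\mathcal C'$; they equal $(M-m)d_1$ and $(M-m)d_2$. Applying $e'$ shows that
$$\alpha':=(1-m)\alpha-m\beta\qquad\text{and}\qquad\beta':=M\beta-(1-M)\alpha$$
are non-negative. The same linear combinations of the two equations (8) give
$$\alpha'\,T\sigma+Tx=a'+T\big((1-m)y-mz\big),$$
$$\beta'\,T\sigma-Tx=b'+T\big(Mz-(1-M)y\big).$$
On each right side, the argument of $T$ is traceless and has norm at most $2\lambda$. Both left sides therefore have negativity at most $\eta\lambda$. Thus
$$\operatorname{osc}_{\eta\lambda}(Tx/T\sigma)\le\alpha'+\beta'=(M-m)(\alpha+\beta)\le\theta(\alpha+\beta).$$
Taking the infimum over $\alpha,\beta$ proves (7). ∎

## IV. Contraction of relative entropy

For $\rho,\sigma\in\mathcal B$ and a smooth convex function $f:(0,\infty)\to\mathbb R$ with $f(1)=0$, define
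$$D_f(\rho\|\sigma):=\int_0^\infty f''(\gamma)\,E_\gamma(\rho\|\sigma)\,d\gamma,\qquad E_\gamma(\rho\|\sigma):=\tfrac12\big(\|\rho-\gamma\sigma\|-|1-\gamma|\big). \tag{9}$$
This is the definition of Hirche and Tomamichel [5], read in an arbitrary base norm. Base-preserving maps do not increase base norms, so they do not increase $D_f$. For probability vectors, (9) is the usual divergence $\sum_jq_jf(p_j/q_j)$, with the standard limiting conventions at zero entries.

> **Frenkel's formula.** For density matrices and $f(\gamma)=\gamma\ln\gamma$, the integral (9) equals the relative entropy $D(\rho\|\sigma)$, including the cases where it is infinite. This is [4, Thm. 6], in the form given in [5, Sec. 2].

Let $\eta_f$ be the smallest constant such that $D_f(T\rho\|T\sigma)\le\eta_fD_f(\rho\|\sigma)$ for all $\rho,\sigma\in\mathcal B$.

**Theorem 4 (Contraction of relative entropy).** *Let $T$ be base-preserving, and let $f$ be operator convex on $(0,\infty)$ and not affine, with $f(1)=0$. Then*
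$$\eta^2\;\le\;\eta_f\;\le\;\eta\,\theta\;\le\;\tanh^2\frac{\Delta(T)}4 . \tag{10}$$
*In particular, (2) holds for all positive trace-preserving maps and all density matrices.*

*Proof.* We first treat the $\chi^2$-divergence, by writing it as an area. For traceless $x$ and $\sigma\in\mathcal B$ put
$$\pi(t):=\tfrac12\big(\|x-t\sigma\|-|t|\big),\qquad\chi^2(x|\sigma):=2\int_{\mathbb R}\pi(t)\,dt .$$
For $t\ge0$ we have $\pi(t)=\mathcal N(t\sigma-x)$ and $\pi(-t)=\mathcal N(t\sigma+x)$. Both are non-negative and non-increasing in $t$. Hence $\{t\mid\pi(t)>\lambda\}$ is an interval of length $\operatorname{osc}_\lambda(x/\sigma)$, and
$$\chi^2(x|\sigma)=2\int_0^\infty\operatorname{osc}_\lambda(x/\sigma)\,d\lambda .$$
By Theorem 3, the region under the graph of $\pi$ shrinks by $\eta$ in height and by $\theta$ in width:
$$\chi^2(Tx|T\sigma)=2\eta\int_0^\infty\operatorname{osc}_{\eta\lambda}(Tx/T\sigma)\,d\lambda\;\le\;\eta\,\theta\,\chi^2(x|\sigma). \tag{11}$$

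The passage from $\chi^2$ to $D_f$ follows [5, 6]; we give it for general cones. By the integral representation of operator convex functions [7; 9, Prop. 2.1(i)], there is a finite positive measure $\mu$ on $[0,1]$ with
$$f(\gamma)=f'(1)(\gamma-1)+\int\frac{(\gamma-1)^2}{1-s+s\gamma}\,d\mu(s),\qquad\text{so}\qquad f''(\gamma)=\int\frac{2\,d\mu(s)}{(1-s+s\gamma)^3}.$$
Let $x:=\rho-\sigma$ and $\sigma_s:=s\rho+(1-s)\sigma$. Then
$$x-t\sigma_s=(1-ts)\,\rho-\big(1+t(1-s)\big)\,\sigma .$$
For $t$ outside the interval $(-1/(1-s),\,1/s)$, this lies in $\mathcal C$ or in $-\mathcal C$ and contributes nothing to $\chi^2(x|\sigma_s)$. Inside the interval, substitute $t=(\gamma-1)/(1-s+s\gamma)$ with $\gamma\in(0,\infty)$. This gives
$$x-t\sigma_s=\frac{\rho-\gamma\sigma}{1-s+s\gamma},\qquad dt=\frac{d\gamma}{(1-s+s\gamma)^2},\qquad\chi^2(x|\sigma_s)=\int_0^\infty\frac{2E_\gamma(\rho\|\sigma)}{(1-s+s\gamma)^3}\,d\gamma .$$
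By Tonelli's theorem,
$$D_f(\rho\|\sigma)=\int\chi^2(\rho-\sigma\,|\,\sigma_s)\,d\mu(s).$$
The same formula holds for $T\rho$ and $T\sigma$, so (11) yields $\eta_f\le\eta\theta$.

The lower bound is known for quantum relative entropy [9]. For general cones, note that every traceless element of norm $2$ is a difference of two points of $\mathcal B$. By (3) there are therefore $a,b\in\mathcal B$ and $E$ with $E,\,e'-E\in\mathcal C'^*$ and $\langle E,Ta-Tb\rangle=\eta$. Preparing $a$ or $b$, applying $T$ and measuring $(E,e'-E)$ defines a matrix $W$ as in (5) with $M-m=\eta$. Preparation and measurement are base-preserving, so $\eta_f(T)\ge\eta_f(W)$.

For a probability vector $q$ and a traceless $x$ supported within the support of $q$,
$$D_f(q+\epsilon x\,\|\,q)=\tfrac12f''(1)\,\epsilon^2\sum_j\frac{x_j^2}{q_j}+o(\epsilon^2), \tag{12}$$
and $f''(1)=2\mu([0,1])>0$. Take $q=(\frac12,\frac12)$ and $x=(\frac12,-\frac12)$. With $r:=(M+m)/2\in(0,1)$, we find
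$$\eta_f(W)\ge\frac{\eta^2}{4r(1-r)}\ge\eta^2 .$$

We have shown $\eta^2\le\eta_f\le\eta\theta$. This implies $\eta\le\theta$, and hence the last inequality in (10). ∎

**Remark.** The proof does not use (1), which is recovered as a consequence. For the matrix (5), the bound $\eta\theta$ equals $\big(\sqrt{M(1-m)}-\sqrt{m(1-M)}\big)^2$, the known exact coefficient of a binary channel [17].

> **Local differential privacy.** A channel is called $\varepsilon$-locally differentially private if $T\rho\le e^\varepsilon\,T\sigma$ for all states $\rho,\sigma$.

**Corollary 5 (Private channels).** *The largest value of $\eta_D$ among $\varepsilon$-locally differentially private quantum channels is*
$$\Big(\frac{e^\varepsilon-1}{e^\varepsilon+1}\Big)^2 .$$

*Proof.* Privacy implies $\Delta(T)\le2\varepsilon$, so (10) gives the upper bound. The matrix (5) with $M=1-m=e^\varepsilon/(1+e^\varepsilon)$ is private and has $\eta=\theta=\tanh(\varepsilon/2)$. It therefore gives equality throughout (10). ∎

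## V. Other distinguishability measures

A classical divergence has a smallest and a largest extension to a cone that decrease under base-preserving maps. In this section $f$ may be any convex function on $(0,\infty)$ with $f(1)=0$, and $D_f(p\|q)$ is the classical divergence.

The *measured* divergence $D_f^{\min}(\rho\|\sigma)$ is the supremum of $D_f(p\|q)$ over finite measurements. That is,
$$p_j=\langle E_j,\rho\rangle,\qquad q_j=\langle E_j,\sigma\rangle,\qquad E_j\in\mathcal C^*,\qquad\textstyle\sum_jE_j=e .$$
Matsumoto's *maximal* divergence $D_f^{\max}(\rho\|\sigma)$ [18] is the infimum of $D_f(p\|q)$ over finite preparations,
$$\textstyle\rho=\sum_jp_j\omega_j,\qquad\sigma=\sum_jq_j\omega_j,\qquad\omega_j\in\mathcal B .$$

For both divergences, the worst maps of a given diameter act on a single classical bit. The proof combines Lemma 1 with a splitting into binary pairs, in the spirit of Ordentlich and Polyanskiy [19].

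**Theorem 6 (Reduction to one bit).** *Let $T$ be base-preserving, and let $\Phi:[0,\infty]\to[0,\infty]$ be non-decreasing, and finite and concave on $[0,\infty)$. Suppose that*
$$D_f(Wp\|Wq)\le\Phi\big(D_f(p\|q)\big)$$
*for all binary distributions $p,q$ and all stochastic $2\times2$ matrices $W$ with $\Delta(W)\le\Delta(T)$. Then, for $\star\in\{\min,\max\}$ and all $\rho,\sigma\in\mathcal B$,*
$$D^\star_f(T\rho\|T\sigma)\le\Phi\big(D^\star_f(\rho\|\sigma)\big).$$
*In particular, if $f$ is operator convex, then*
$$D^\star_f(T\rho\|T\sigma)\le\theta^2\,D^\star_f(\rho\|\sigma). \tag{13}$$

*Proof.* Splitting an index $j$ into proportional pieces does not change $D_f(p\|q)$. It turns a measurement into a measurement and a preparation into a preparation. Put $\delta_j:=p_j-q_j$ and $Z:=\sum_{\delta_j>0}\delta_j$. For all $j,k$ with $\delta_j>0>\delta_k$, pair the fraction $|\delta_k|/Z$ of $j$ with the fraction $\delta_j/Z$ of $k$. If $\delta_j=0$, pair the two halves of $j$ with each other.

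This uses up every index, and each resulting pair $i$ has the same total weight $w_i$ under $p$ and under $q$. If $p^i,q^i$ denote the conditional binary distributions, then
$$D_f(p\|q)=\sum_{i:\,w_i>0}w_i\,D_f(p^i\|q^i). \tag{14}$$

For $D_f^{\min}$, take any measurement on the output and split it into pairs $(E_{i1},E_{i2})$ with respect to $T\rho$ and $T\sigma$. If $w_i>0$, then $T^*E_{i1}$ and $T^*E_{i2}$ are non-zero elements of $\mathcal C^*$. The condition in (4) is symmetric between a cone and its dual, so their Hilbert distance is at most $\Delta(T)$. Lemma 1, applied in $\mathcal C^*$, gives $F_{i1},F_{i2}\in\mathcal C^*$ and a stochastic matrix $W^i$ with
$$T^*E_{ik}=\sum_lW^i_{kl}F_{il},\qquad\Delta(W^i)\le\Delta(T).$$
If $w_i=0$, put $F_{il}:=T^*E_{il}$. Since $F_{i1}+F_{i2}=T^*(E_{i1}+E_{i2})$ and $T^*e'=e$, the family $(F_{il})$ is a measurement on the input with the same pair weights. Its conditional distributions $\tilde p^i,\tilde q^i$ satisfy $p^i=W^i\tilde p^i$ and $q^i=W^i\tilde q^i$. By (14), the hypothesis and Jensen's inequality,
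$$D_f(p\|q)\le\Phi\Big(\sum_iw_iD_f(\tilde p^i\|\tilde q^i)\Big)\le\Phi\big(D_f^{\min}(\rho\|\sigma)\big).$$
Now take the supremum over output measurements.

For $D_f^{\max}$, take any preparation of $\rho,\sigma$ and split it into pairs $(\omega_{i1},\omega_{i2})$. Let $\omega'_{i1},\omega'_{i2}$ be the endpoints of the chord of $\mathcal B'$ through $T\omega_{i1}$ and $T\omega_{i2}$. Then there is a stochastic matrix $W^i$ with
$$T\omega_{il}=\sum_kW^i_{kl}\,\omega'_{ik},\qquad\Delta(W^i)=\mathfrak h(T\omega_{i1},T\omega_{i2})\le\Delta(T).$$
If the two images coincide, take both $\omega'_{ik}$ equal to them and all entries of $W^i$ equal to $\frac12$. The points $\omega'_{ik}$, with weights $w_i(W^ip^i)_k$ and $w_i(W^iq^i)_k$, prepare $T\rho$ and $T\sigma$. Hence
$$D_f^{\max}(T\rho\|T\sigma)\le\sum_iw_i\,D_f(W^ip^i\|W^iq^i)\le\Phi\big(D_f(p\|q)\big).$$

To take the infimum, note that $\Phi$ is continuous on $(0,\infty)$. At $0$ it suffices to observe that the infimum is attained. Indeed, by Carathéodory's theorem for cones, applied to the vectors $\big(p_j\omega_j,\,q_j\omega_j,\,q_jf(p_j/q_j)\big)$, preparations with at most $2\dim\mathcal V+1$ terms suffice. These form a compact set on which $D_f$ is lower semicontinuous.

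Finally, for operator convex $f$, Theorem 4 applied to $W$ verifies the hypothesis with $\Phi(t)=\theta^2t$. ∎

> **Quantum examples.** For $f(\gamma)=\gamma\ln\gamma$, the two divergences are the measured and the Belavkin-Staszewski relative entropy [18]. For $f(\gamma)=(\gamma-1)^2$, let $\sigma>0$ have eigenvalues $\lambda_j$, and write $X=\rho-\sigma$ in its eigenbasis. Then [20, 18]
> $$D_f^{\min}(\rho\|\sigma)=\sum_{j,k}\frac{|X_{jk}|^2}{A_{jk}},\qquad D_f^{\max}(\rho\|\sigma)=\operatorname{tr}[X\sigma^{-1}X]=\sum_{j,k}\frac{|X_{jk}|^2}{H_{jk}}, \tag{15}$$
> where $A_{jk}$ and $H_{jk}$ are the arithmetic and the harmonic mean of $\lambda_j$ and $\lambda_k$.

The forms (15) are the smallest and the largest of the monotone metrics classified by Petz [21]. By [9, Prop. 2.1(ii)], after the substitution $w=4s/(1+s)^2$ there, every normalized symmetric monotone metric is an average of the forms
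$$g^w_\sigma(X):=\sum_{j,k}\frac{|X_{jk}|^2}{(1-w)H_{jk}+wA_{jk}},\qquad0\le w\le1,$$
with respect to a probability measure that does not depend on $\sigma$ or on the dimension.

**Corollary 7 (Monotone metrics).** *Let $T$ be positive and trace-preserving, and let $g$ be any monotone metric. For every density matrix $\sigma>0$ and every traceless Hermitian $X$,*
$$g_{T\sigma}(TX)\le\theta^2\,g_\sigma(X),$$
*where the left side is evaluated on the support of $T\sigma$.*

*Proof.* It suffices to treat $g^w$. For $w=0$ and $w=1$, apply (13) and (15) to $\rho=\sigma+\epsilon X$ with small $\epsilon>0$.

For general $w$, joint convexity of $(z,t)\mapsto|z|^2/t$ shows that, at any state,
$$g^w\big((1-w)X^0+wX^1\big)\le(1-w)\,g^0(X^0)+w\,g^1(X^1). \tag{16}$$
At $\sigma$, choose
$$X^0_{jk}:=\frac{H_{jk}\,X_{jk}}{(1-w)H_{jk}+wA_{jk}},\qquad X^1_{jk}:=\frac{A_{jk}\,X_{jk}}{(1-w)H_{jk}+wA_{jk}} .$$
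Then $X=(1-w)X^0+wX^1$, and (16) is an equality. Both matrices are Hermitian and have the same diagonal as $X$, so both are traceless. Using (16) at $T\sigma$, and then the cases $w=0,1$, we get
$$g^w_{T\sigma}(TX)\le(1-w)\,g^0_{T\sigma}(TX^0)+w\,g^1_{T\sigma}(TX^1)\le\theta^2g^w_\sigma(X).\qquad∎$$

## VI. Fidelity and the Chernoff bound

Let $F(\rho,\sigma)$ be the infimum of $\sum_j\sqrt{\langle E_j,\rho\rangle\langle E_j,\sigma\rangle}$ over all measurements. For density matrices this is the usual fidelity $\|\sqrt\rho\sqrt\sigma\|_1$ [22].

**Proposition 8 (Contraction of the purified distance).** *For base-preserving $T$ and all $\rho,\sigma\in\mathcal B$,*
$$\sqrt{1-F(T\rho,T\sigma)^2}\;\le\;\tanh\!\Big(\frac{\Delta(T)}4\Big)\sqrt{1-F(\rho,\sigma)^2}. \tag{17}$$

*Proof.* For binary distributions $p\ne q$,
$$\sqrt{1-F(p,q)^2}=\big|\sqrt{p_1q_2}-\sqrt{p_2q_1}\big|=\frac{|p_1-q_1|}{\sqrt{p_1q_2}+\sqrt{p_2q_1}} .$$
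Let $p'=Wp$ and $q'=Wq$. The case of constant $W$ is trivial, so after relabeling the outputs we may take $W$ as in (5) with $M>m$. The numerator above is multiplied by $M-m$. By the Cauchy-Schwarz inequality,
$$\sqrt{p_1'q_2'}\ge\sqrt{M(1-m)\,p_1q_2}+\sqrt{m(1-M)\,p_2q_1}.$$
Adding the same inequality with $p$ and $q$ exchanged shows that the denominator is multiplied by at least $\kappa$. Since $(M-m)/\kappa\le\tanh[\Delta(W)/4]$ by (6), inequality (17) holds for $W$.

Thus $F(Wp,Wq)\ge\sqrt{1-\theta^2+\theta^2F(p,q)^2}$ whenever $\Delta(W)\le\Delta(T)$. Now $1-F=D_f^{\min}$ for $f(\gamma)=1-\sqrt\gamma$. The claim follows from Theorem 6 with the non-decreasing concave function
$$\Phi(t)=1-\sqrt{1-\theta^2+\theta^2\max\{1-t,0\}^2}.\qquad∎$$

> **A special case.** Let $T$ send the two values of a classical bit to $\rho_1$ and $\rho_2$. Evaluated on these two inputs, (17) becomes $\sqrt{1-F(\rho_1,\rho_2)^2}\le\tanh[\mathfrak h(\rho_1,\rho_2)/4]$, which is [1, Prop. 18].

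The remark after [1, Prop. 20] conjectures that $F$ can be replaced in this special case by the smaller Chernoff coefficient $Q(\rho,\sigma):=\min_{0\le s\le1}\operatorname{tr}[\rho^s\sigma^{1-s}]$. This too reduces to one bit.

**Proposition 9 (Chernoff bound).** *For density matrices $\rho,\sigma$ with $h:=\mathfrak h(\rho,\sigma)$,*
$$-\ln Q(\rho,\sigma)\le\ln\cosh\frac h4,\qquad\text{equivalently}\qquad\sqrt{1-Q(\rho,\sigma)^2}\le\tanh\frac h4 .$$

*Proof.* We may assume $0<h<\infty$. Then the supports agree, and it suffices to consider $0<s<1$. Let $M:=\sup(\rho/\sigma)$ and $m:=\inf(\rho/\sigma)$, so that $0<m<1<M$ and $M/m=e^h$. The matrices
$$u:=\frac{M\sigma-\rho}{M-m},\qquad v:=\frac{\rho-m\sigma}{M-m}$$
are positive semidefinite, with $\sigma=u+v$ and $\rho=mu+Mv$. Put $b:=\operatorname{tr}v\in(0,1)$, so that $(1-b)m+bM=1$.

The function $(A,B)\mapsto\operatorname{tr}[A^sB^{1-s}]$ is jointly concave [23] and homogeneous of degree one, hence superadditive. Therefore
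$$\operatorname{tr}[\rho^s\sigma^{1-s}]\ge(1-b)m^s+bM^s=e^{\psi(sh)-s\psi(h)},\qquad\psi(t):=\ln(1-b+be^t).$$
Since $\psi(0)=0$, integration by parts gives
$$s\psi(h)-\psi(sh)=\int_0^hG(t)\,\psi''(t)\,dt,\qquad G(t):=\min\{(1-s)t,\ s(h-t)\}.$$

We have $\psi''(t)=\frac14\cosh^{-2}[(t-t_0)/2]$ with $t_0=\ln[(1-b)/b]$. Its integral over an interval of length $L$ is largest when the interval is centered at $t_0$, and is then $\tanh(L/4)$. For $r\ge0$, the set $\{G>r\}$ is empty or an interval of length $h-r/[s(1-s)]\le h-4r$. Integrating over the levels $r$ yields
$$s\psi(h)-\psi(sh)\le\int_0^{h/4}\tanh\Big(\frac h4-r\Big)\,dr=\ln\cosh\frac h4.\qquad∎$$

**Remark.** Equality holds for $\rho=\operatorname{diag}(r,1-r)$ and $\sigma=\operatorname{diag}(1-r,r)$, so the bound is optimal for every $h$. The bound proved in [1, Prop. 20] is $-\ln Q\le h/2$.

## VII. Conclusion

A base-preserving map contracts oscillation and base norm simultaneously, in the sense of Theorem 3. Relative entropy is an average of areas whose width and height are measured by these two quantities, so it contracts by the product $\eta\theta$. Given $\eta$ and $\Delta$, no quantum channel, and no base-preserving map between other cones, preserves relative entropy better than the best classical channel.

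The factor $\tanh^2(\Delta/4)$ holds for the operator convex divergences (9), for their measured and maximal versions, and for all monotone metrics. We have not proved it for Petz's standard $f$-divergences in general, for example for $1-\operatorname{tr}[\rho^s\sigma^{1-s}]$. That case remains open here.

## Appendix A: Depolarizing channels

Let $T\rho=p\rho+(1-p)\operatorname{tr}[\rho]\,\mathbb 1/d$ with $d\ge2$. This map is positive for $-1/(d-1)\le p\le1$.

**Proposition 10 (Exact contraction coefficient).** *For all $p$ in this range and all $f$ as in Theorem 4,*
$$\eta_f=\eta_D=\frac{d\,p^2}{2+(d-2)p}.$$

*Proof.* Traceless matrices are multiplied by $p$, so $\eta=|p|$. The eigenvalues of every output state lie between $r_0:=(1-p)/d$ and $r_1:=r_0+p$. Hence $\Delta(T)\le2|\ln(r_1/r_0)|$ and $\theta\le|p|/(r_0+r_1)$; compare [1, App. B]. Theorem 4 gives $\eta_f\le p^2/(r_0+r_1)$, which is the claimed value.

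For the converse, apply (12) to the diagonal matrices $q=(\frac12,\frac12,0,\dots,0)$ and $x=(\frac12,-\frac12,0,\dots,0)$. The sum in (12) equals $1$ at the input and $p^2/(r_0+r_1)$ at the output. ∎

## Appendix B: Optimality of the contraction coefficients

**The range in Theorem 4.** Let $W_\xi$ be the matrix (5) with $M=1-m=(1+\xi)/2$. It has $\eta=\theta=\xi$, and hence $\eta_f=\xi^2$. This shows that the constants in (10) and (13) are attained for every diameter. The constant in Corollary 7 is attained by $W_\xi$ at the uniform input, and the one in (17) at the two point masses. Any stochastic matrix becomes a quantum channel with the same coefficients if one first measures in a fixed basis.

Now fix $0<\eta<\theta\le1$ and $0\le\xi<\eta$. Let $T$ apply $W_\theta$ with probability $w:=(\eta-\xi)/(\theta-\xi)$ and $W_\xi$ otherwise, and let it also output which of the two was applied. Its base norm coefficient is $w\theta+(1-w)\xi=\eta$, and $\tanh[\Delta(T)/4]=\theta$.

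The output divergence is the average over the two branches, so $\eta_f\le w\theta^2+(1-w)\xi^2$. Equation (12) at the uniform input gives the reverse inequality. Thus
$$\eta_f=w\theta^2+(1-w)\xi^2=\eta^2+(\theta-\eta)(\eta-\xi).$$
As $\xi$ varies, this takes every value in $(\eta^2,\eta\theta]$. Neither bound on $\eta_f$ in (10) can therefore be improved in terms of $\eta$ and $\theta$.

**The square in Section V.** In (13) for $D_f^{\max}$, and in Corollary 7, one cannot replace $\theta^2$ by $\eta\theta$. Consider the qubit channel of [9, Sec. 6] that maps the Bloch vector $(r_1,r_2,r_3)$ to $(ar_1,0,b)$, where $a,b>0$ and $a^2+b^2<1$. Its image is a segment of half-length $a$, centered on a chord of half-length $\sqrt{1-b^2}$. Hence $\eta=a$ and $\theta=a/\sqrt{1-b^2}$.

Take $\sigma=\mathbb 1/2$, and let $X$ be half the first Pauli matrix. The form $\operatorname{tr}[X\sigma^{-1}X]$ equals $1$ at the input and $a^2/(1-b^2)=\theta^2>\eta\theta$ at the output.

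## References

1. D. Reeb, M. J. Kastoryano, M. M. Wolf, *Hilbert's projective metric in quantum information theory*, J. Math. Phys. **52**, 082201 (2011); arXiv:1102.5170.
2. G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc. **85**, 219 (1957).
3. E. Hopf, *An inequality for positive linear integral operators*, J. Math. Mech. **12**, 683 (1963).
4. P. E. Frenkel, *Integral formula for quantum relative entropy implies data processing inequality*, Quantum **7**, 1102 (2023).
5. C. Hirche, M. Tomamichel, *Quantum Rényi and $f$-divergences from integral representations*, Commun. Math. Phys. **405**, 208 (2024); arXiv:2306.12343.
6. M.-D. Choi, M. B. Ruskai, E. Seneta, *Equivalence of certain entropy contraction coefficients*, Linear Algebra Appl. **208/209**, 29 (1994).
7. A. Lesniewski, M. B. Ruskai, *Monotone Riemannian metrics and relative entropy on noncommutative probability spaces*, J. Math. Phys. **40**, 5702 (1999).
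8. K. Temme, M. J. Kastoryano, M. B. Ruskai, M. M. Wolf, F. Verstraete, *The $\chi^2$-divergence and mixing times of quantum Markov processes*, J. Math. Phys. **51**, 122201 (2010).
9. F. Hiai, M. B. Ruskai, *Contraction coefficients for noisy quantum channels*, J. Math. Phys. **57**, 015211 (2016); arXiv:1508.03551.
10. S. Asoodeh, H. Zhang, *Contraction of locally differentially private mechanisms*, arXiv:2210.13386.
11. H.-C. Cheng, C. Hirche, C. Rouzé, *Sample complexity of locally differentially private quantum hypothesis testing*, arXiv:2406.18658.
12. T. Nuradha, M. M. Wilde, *Contraction of private quantum channels and private quantum hypothesis testing*, arXiv:2406.18651.
13. T. Nuradha, I. George, C. Hirche, *Non-linear strong data-processing for quantum hockey-stick divergences*, arXiv:2512.16778.
14. C. Hirche, C. Rouzé, D. Stilck França, *On contraction coefficients, partial orders and approximation of capacities for quantum channels*, Quantum **6**, 862 (2022).
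15. P. Belzig, L. Gao, G. Smith, P. Wu, *Reverse-type data processing inequality*, arXiv:2411.19890.
16. N. Datta, F. Leditzky, *Second-order asymptotics for source coding, dense coding, and pure-state entanglement conversions*, IEEE Trans. Inf. Theory **61**, 582 (2015).
17. R. Ahlswede, P. Gács, *Spreading of sets in product spaces and hypercontraction of the Markov operator*, Ann. Probab. **4**, 925 (1976).
18. K. Matsumoto, *A new quantum version of $f$-divergence*, arXiv:1311.4722.
19. O. Ordentlich, Y. Polyanskiy, *Strong data processing constant is achieved by binary inputs*, IEEE Trans. Inf. Theory **68**, 1480 (2022).
20. S. L. Braunstein, C. M. Caves, *Statistical distance and the geometry of quantum states*, Phys. Rev. Lett. **72**, 3439 (1994).
21. D. Petz, *Monotone metrics on matrix spaces*, Linear Algebra Appl. **244**, 81 (1996).
22. C. A. Fuchs, C. M. Caves, *Mathematical techniques for quantum communication theory*, Open Syst. Inf. Dyn. **3**, 345 (1995).
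23. E. H. Lieb, *Convex trace functions and the Wigner-Yanase-Dyson conjecture*, Adv. Math. **11**, 267 (1973).
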